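# KAM Theorem beyond the Tree Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the analytic KAM theorem from the Hamilton–Jacobi equation to its viscous version. The threshold and the bounds do not depend on the viscosity $\hbar$, which may be complex. In the field theory whose tree graphs form the Lindstedt series, $\hbar$ counts loops, and the classical theorem is the case $\hbar=0$. We also show that every analytic KAM graph with a Bruno frequency is the limit of viscous solutions, at rate $O(\hbar)$ in analytic norms. For Diophantine exponent $\nu$, the expansion in $\hbar$ is Gevrey of order $\nu+2$, and this order is optimal. The proof uses Ward identities for reparametrizations of the torus and an energy estimate free of small denominators.

## 1. Introduction

Consider on $\mathbf T^d\times\mathbf R^d$ the Hamiltonian
$$H(\phi,I)=\omega\cdot I+\tfrac12 I\cdot\mu I+\lambda U(\phi,I),\tag{1.1}$$
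with $\mu$ real symmetric and $U$ real analytic near $\mathbf T^d\times\{0\}$. An invariant torus with frequency $\omega$ is described by periodic functions $\Theta,J$ such that
$$\omega\cdot\partial\,\Theta=\mu J+\lambda\partial_IU(\phi+\Theta,J),\qquad \omega\cdot\partial\,J=-\lambda\partial_\phi U(\phi+\Theta,J).\tag{1.2}$$
Assume that
$$|\omega\cdot q|\ge a|q|^{-\nu}\qquad(0\neq q\in\mathbf Z^d).\tag{1.3}$$
Bricmont, Gawędzki and Kupiainen [BGK] proved that (1.2) then has a solution analytic in $\lambda$ near $0$ in two cases ($\langle\cdot\rangle$ is the average over $\mathbf T^d$):

(a) $\mu$ is invertible;

(b) $\mu=0$, $\langle\partial_IU(\cdot,0)\rangle=0$, and $\langle\partial_I^2U(\cdot,0)\rangle$ is invertible.

Following [GGM], they view the expansion in $\lambda$, the Lindstedt series, as the tree approximation of a field theory. It is the limit $\hbar\to0$ of a functional integral, which remains formal in their work. We shall show that the theorem holds for $\hbar\ne0$ as well, uniformly in $\hbar$.

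For mechanical $H$, the Euclidean form of that integral along a flow line is governed by the viscous Hamilton–Jacobi equation (Sect. 8). We study this equation for general $H$. Let $A$ be a positive definite symmetric matrix and write $A:\partial^2=\sum A^{ij}\partial_i\partial_j$. The problem is
$$H(x,\zeta+\partial S)+\hbar A:\partial^2S=E,\tag{1.4}$$
$$\partial_IH(x,\zeta+\partial S)\cdot\partial\Psi+\hbar A:\partial^2\Psi=\omega,\qquad \Psi(x)=x+\psi(x).\tag{1.5}$$
The unknown is $X=(S,\psi,E,\zeta)$, where $S,\psi$ are periodic with zero average and $E,\zeta$ are constants.

For $\hbar=0$, Eq. (1.4) says that the graph of $\zeta+\partial S$ is invariant, and (1.5) that $\Psi$ linearizes the flow on it. This gives (1.2) with $\mathrm{id}+\Theta=\Psi^{-1}$. For $\hbar>0$, the operator in (1.5) generates a diffusion $x_t$, and (1.5) says that $\Psi(x_t)-\omega t$ is a martingale.

Earlier work falls into two groups.

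1. *The case $\hbar=0$.* Analyticity in $\lambda$ goes back to Moser [Mo], and direct proofs of convergence to Eliasson [E] and Gallavotti [Ga]. Condition (1.3) has been relaxed to Bruno's condition [R, Ge].

2. *The case $\hbar\neq0$.* At fixed $\hbar$, the implicit function theorem solves the problem, with a threshold that vanishes with $\hbar$. The limit $\hbar\to0$ has been studied by variational and PDE methods [JKM, Be, AIPS, TZ]. Bessi [Be] estimated the rate of uniform convergence at a Diophantine invariant circle; see also [MS]. To our knowledge, no bounds uniform in $\hbar$ were known in analytic norms or for complex $\lambda$.

To state the results, write $f=\sum f(q)e^{-iq\cdot\phi}$ and $\|f\|_\sigma=\sum|f(q)|e^{\sigma|q|}$, summing over components for vectors and matrices. Fix $\kappa\in(0,1)$ and put
$$\Gamma=\{\hbar\in\mathbf C:\ |\mathrm{Re}\,\hbar|\ge\kappa|\hbar|,\ |\hbar|\le1\}.$$
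Fix a nondecreasing $\Omega:[1,\infty)\to[1,\infty)$ with $\sum_j2^{-j}\log\Omega(2^j)<\infty$. Our arithmetic condition is
$$|\omega\cdot q|+|\hbar||q|^2\ \ge\ 1/\Omega(|q|)\qquad(0\ne q\in\mathbf Z^d).\tag{1.6}$$
We call $\omega$ a *Bruno vector* if (1.6) holds with $\hbar=0$. A family is *regular* if it is holomorphic in $\lambda$, continuous in $\hbar$, holomorphic in $\hbar$ at interior points, and real for real parameters.

**Theorem 1.** *Let $H$ be given by (1.1), let $A$ be constant, and assume (a) or (b). There are $\lambda_0,\sigma,C>0$, independent of $\hbar$, such that (1.4), (1.5) have a regular solution for $|\lambda|<\lambda_0$ and all $\hbar\in\Gamma$ satisfying (1.6), with*
$$\|X(\lambda,\hbar)\|_\sigma\le C|\lambda|.$$
*For each $\hbar$, it is the only solution that is analytic in $x$ and $\lambda$ and vanishes at $\lambda=0$.*

For a Bruno vector, one disc in $\lambda$ thus serves all $\hbar\in\Gamma$. The theorem of [BGK] is the value at $\hbar=0$. For $\hbar\neq0$, every $\omega$ satisfies (1.6) with some $\Omega$.

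The next result does not require closeness to an integrable system, nor convexity.

**Theorem 2.** *Let $H_\lambda(x,I)$ and the positive definite matrix $A(x)$ be real analytic in all variables, and let $\omega$ be a Bruno vector. Suppose that (1.4), (1.5) have a real analytic solution $X_*$ at $\lambda=\lambda_*$, $\hbar=0$, with $\Psi_*$ a diffeomorphism. There are $\sigma,C,\hbar_0,\lambda_0>0$ with the following properties.*

*(i) For $\lambda=\lambda_*$, $\zeta=\zeta_*$ and real $|\hbar|\le\hbar_0$, Eq. (1.4) has a real solution with*
$$\|S-S_*\|_\sigma+|E-E_*|\le C|\hbar|.$$

*(ii) Suppose that the averaged twist*
$$Q=\big\langle\partial\Psi_*\ \partial_I^2H_{\lambda_*}(x,\zeta_*+\partial S_*)\ \partial\Psi_*^{T}\ \det\partial\Psi_*\big\rangle$$
*is invertible. Then (1.4), (1.5) have a regular solution for $|\lambda-\lambda_*|<\lambda_0$, $\hbar\in\Gamma$, $|\hbar|\le\hbar_0$, with $\|X\|_\sigma\le C$ and $X(\lambda_*,0)=X_*$.*

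**Theorem 3.** *Let $\omega$ be a Bruno vector and $X$ the solution of Theorem 1 or 2(ii). Then, after decreasing $\lambda_0$ if necessary,*
$$\|X(\lambda,\hbar)-X(\lambda,0)\|_\sigma\le C|\hbar|.$$
*Under condition (1.3), there are holomorphic $X_k(\lambda)$ such that, for all $n\geq 1$,*
$$\Big\|X(\lambda,\hbar)-\sum_{k<n}X_k(\lambda)\hbar^k\Big\|_\sigma\le C^{n+1}(n!)^{\nu+2}|\hbar|^n.\tag{1.7}$$
*If $|\omega\cdot q|\le a'|q|^{-\nu}$ for infinitely many $q$, there is a $U$ for which the exponent $\nu+2$ cannot be lowered.*

**Remarks.** 1. For real $\lambda$ and real $\hbar\neq0$, the strong maximum principle shows that $\zeta$ determines the real $C^2$ solution $(S,E)$ of (1.4). This holds whenever $H$ is defined on a set convex in $I$. So we are describing the usual solution of the cell problem.

2. The sector cannot be replaced by a half plane, because poles accumulate at $0$ along the imaginary axis (Sect. 7). In particular, the oscillatory form of the functional integral is not covered.

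3. Theorem 2(ii) has a converse. Suppose that real solutions stay bounded in some $\|\cdot\|_\sigma$ as $\hbar\to0$, with graphs in a compact part of the domain of $H$. A subsequence converges to a solution with $\hbar=0$. The critical values of its $\Psi$ form a closed null set invariant under the minimal flow $\phi+\omega t$. This set is empty, so $\Psi$, being of degree one, is a diffeomorphism. For definite twist and Bruno $\omega$, the analytic torus therefore exists exactly when the viscous solutions stay bounded.

Several ingredients of the proof are known. The counterterm is that of Moser and Herman [Mo, F]. The Newton step in hull variables follows Salamon and Zehnder [SZ], and truncation under Bruno's condition follows Rüssmann [R]. The map $\Psi$ is the system of harmonic coordinates of homogenization theory.

The closest singular limit we know is that of Franzoi and Montalto [FM], for the forced Navier–Stokes equation. They use the fact that a small correction to the viscous term is dominated by that term, uniformly in the viscosity. Lemma 2 uses the same idea, and also allows a correction that is not small. KAM theory uniform in a friction coefficient is due to [CCL]. Gevrey estimates were derived from a Newton method on shrinking discs in [BL].

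Sect. 2 sets up the iteration, Sect. 3 the spaces, and Sect. 4 states the inductive bounds. Sect. 5 contains the Ward identities and the linear estimate. The bounds are proved in Sect. 6 and the theorems in Sect. 7. Sect. 8 returns to the functional integral.

## 2. Iteration scheme

We first solve a problem that needs no twist condition. Let
$$H=\omega\cdot I+N(\phi,I)+V(\phi,I),$$
with $N,V$ bounded and holomorphic on a fixed complex neighborhood of $\mathbf T^d\times\{0\}$. Here $N=O(|I|^2)$ is fixed and real, and $V$ is small in the supremum norm $|V|$. The positive definite matrix $A$ may depend analytically on the angles. We introduce a counterterm $\beta\in\mathbf C^d$ and look for $\Xi=(S,\psi,E,\beta)$ such that
$$\begin{aligned}H(x,\partial S)-\beta\cdot\partial S+\hbar A:\partial^2S&=E,\\ (\partial_IH(x,\partial S)-\beta)\cdot\partial\Psi+\hbar A:\partial^2\Psi&=\omega.\end{aligned}\tag{2.1}$$

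We work in the variable $\phi=\Psi(x)$. Write $\Phi=\Psi^{-1}=\mathrm{id}+\Theta$ and $\Sigma=S\circ\Phi$, and take $Z=(\Theta,\Sigma,E,\beta)$ as the unknown. Put
$$M=(1+\partial\Theta)^{-1},\qquad D_i=\sum_jM^j_i\partial_j,\qquad J=D\Sigma,$$
so that $D_i(f\circ\Phi)=(\partial_if)\circ\Phi$. Define
$$\begin{aligned}\mathcal Mf&=(\partial_IH(\Phi,J)-\beta)\cdot Df+\hbar A(\Phi):D^2f,\\ F^0(Z)&=H(\Phi,J)-\beta\cdot J+\hbar A(\Phi):D^2\Sigma-E,\\ F'(Z)&=\mathcal M\phi-\omega,\end{aligned}$$
where $\mathcal M$ acts on each coordinate function $\phi^j$. Eqs. (2.1) become $F(Z)\equiv(F^0,F')=0$.

The first order coefficients of $\mathcal M$ are $\mathcal M\phi$. Therefore
$$\mathcal M=L+F'\cdot\partial,\qquad L=\omega\cdot\partial+\hbar g:\partial^2,\qquad g=MA(\Phi)M^T.\tag{2.2}$$
We shall solve $F=0$ by a Newton method. Unlike in the classical case, $L$ does not have constant coefficients, and we make no attempt to reduce it to that form.

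## 3. Spaces

The functions with $\|f\|_\sigma<\infty$ form a Banach algebra $\mathcal A_\sigma$. Let $\Pi$ be the projection on the modes $|q|\le K$ and $\Pi^\perp=1-\Pi$. We have
$$\|\partial f\|_{\sigma-\delta}\le C\delta^{-1}\|f\|_\sigma,\quad \|\Pi^\perp f\|_{\sigma-\delta}\le e^{-\delta K}\|f\|_\sigma,\quad\|f\circ(\mathrm{id}+\theta)\|_\sigma\le\|f\|_{\sigma+\|\theta\|_\sigma}.\tag{3.1}$$
Set
$$|||Z|||_\sigma=\sum_{|\alpha|\le2}\big(\|\partial^\alpha\Theta\|_\sigma+\|\partial^\alpha\Sigma\|_\sigma\big)+|E|+|\beta|.$$
In Sects. 3–6, constants depend only on $d,\kappa,\Omega,N,A$, the complex neighborhood and an upper bound for $|\omega|$.

Expand $H(\phi+\theta,I)$ and $A(\phi+\theta)$ in powers of $\theta$ and $I$. By Cauchy's estimates, the $\|\cdot\|_{\sigma_0}$ norms of the coefficients grow at most geometrically, for some $\sigma_0\le1$. Since $\mathcal A_\sigma$ is an algebra, there is $r>0$ with the following property, for $0\le\sigma\le\sigma_0$, $|\hbar|\le1$ and $|V|\le1$. The map $F$ is holomorphic and uniformly bounded from the ball $|||Z|||_\sigma<4r$ to $\mathcal A_\sigma^{1+d}$. On this ball $\|\partial_I^2H(\Phi,J)\|_\sigma\le C$ and
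$$\|F(0)\|_\sigma\le C|V|,\qquad\|M-1\|_\sigma+\|J\|_\sigma+\|g-A\|_\sigma\le C|||Z|||_\sigma.\tag{3.2}$$
For $|||Z|||_\sigma,|||Y|||_\sigma\le r$, Cauchy's estimate gives
$$\|F(Z+Y)-F(Z)-dF(Z)Y\|_\sigma\le C|||Y|||_\sigma^2.\tag{3.3}$$
We may decrease $\sigma_0$ and then $r$.

To return to the variable $x$, we solve $\psi=-\Theta\circ(\mathrm{id}+\psi)$. For $|||Z|||_{\sigma_0/2}<2r$ and $r$ small, this is a contraction on the ball $\|\psi\|_{\sigma_0/4}\le\sigma_0/4$, by (3.1). Put $S=\Sigma\circ(\mathrm{id}+\psi)$ and subtract the averages of $S$ and $\psi$. This defines a bounded holomorphic map $\mathcal T:Z\mapsto\Xi$, with values measured in $\|\cdot\|_{\sigma_0/4}$. It sends zeros of $F$ to solutions of (2.1).

## 4. Inductive bounds

We call $\hbar$ *admissible* if $\hbar\in\Gamma$, (1.6) holds and, when $A$ is not constant, $|\hbar|\le\hbar_0$. We call it *$K$-admissible* if it is admissible, or if $\omega$ is a Bruno vector and
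$$|\hbar|<c_0K^{-2}\Omega(K)^{-1}.\tag{4.1}$$
The small constants $\hbar_0,c_0$ are fixed in Lemma 2. Let $t_n=(3/2)^nt_0$, with $t_0$ large.

**Proposition 1.** *There is $\epsilon_*>0$ such that the following holds for $|V|<\epsilon_*$ and admissible $\hbar$, with $\sigma=\sigma_0/4$.*

*(i) Eqs. (2.1) have a solution with $\|\Xi(V,\hbar)\|_\sigma\le C|V|$. It is holomorphic in $V$, continuous in $(\omega,\hbar)$, holomorphic in $\hbar$ at interior points, and real for real data.*

*(ii) Let $V(z)$ be holomorphic near $z=0$, with $V(0)=0$. Any solution analytic in $x$ and $z$ that vanishes at $z=0$ equals $\Xi(V(z),\hbar)$.*

*(iii) If $\omega$ is a Bruno vector, then $\|\Xi(V,\hbar)-\Xi(V,0)\|_\sigma\le C|\hbar|$.*

*(iv) Under condition (1.3), for each $m$ there is a function $\Xi_m(V,\hbar)$, holomorphic and bounded by $C$ for $|\hbar|<c\,t_m^{-\nu-2}$, with $\Xi_m(0,\hbar)=0$. For admissible $\hbar$ in this disc, $\|\Xi-\Xi_m\|_\sigma\le Ce^{-t_m}$.*

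The proof iterates the following step, in which $\Lambda(K)=C_1K^{2d+4}\Omega(K)^2$ with $C_1$ large.

**Proposition 2.** *Let $\sigma_0/2\le\sigma-\delta<\sigma\le\sigma_0$ and $\delta K\ge1$, and let $\hbar$ be $K$-admissible. Suppose that $|V|\le1$, $|||Z|||_\sigma\le r$ and $\epsilon\equiv\|F(Z)\|_\sigma\le r/\Lambda(K)$. Then there is $Y$ such that*
$$|||Y|||_{\sigma-\delta}\le\Lambda\epsilon,\qquad\|F(Z+Y)\|_{\sigma-\delta}\le\Lambda e^{-\delta K}\epsilon+\Lambda^3\epsilon^2.$$
*It is holomorphic in $Z$ and $V$, continuous in $(\omega,\hbar)$, holomorphic in $\hbar$ at interior points, and real for real data.*

## 5. Ward identities and the linear problem

In [BGK], the resonances cancel because of translation invariance. Here we use the covariance of $F$ under all reparametrizations of the torus.

**Lemma 1.** *Let $Y=(w\cdot\partial\Phi,\ w\cdot\partial\Sigma+s,\ e,\ b)$, where $w$ is a vector field, $s$ a function, and $e,b$ are constants. Then*
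$$\begin{aligned}dF^0(Z)Y&=w\cdot\partial F^0+\mathcal Ms-b\cdot J-e,\\ dF'(Z)Y&=w\cdot\partial F'-\mathcal Mw+M\big(\partial_I^2H(\Phi,J)\,Ds-b\big).\end{aligned}$$

**Proof.** The terms in $s,e,b$ follow by differentiation at fixed $\Phi$.

For the terms in $w$, replace $(\Phi,\Sigma)$ by $(\Phi\circ\chi,\Sigma\circ\chi)$, with $\chi$ a diffeomorphism, and mark the new objects with $\chi$. By the chain rule, $D^\chi(f\circ\chi)=(Df)\circ\chi$. Hence $F^0$ becomes $F^0\circ\chi$, and $\mathcal M^\chi(f\circ\chi)=(\mathcal Mf)\circ\chi$. Taking $f=\chi^{-1}$ gives
$$\mathcal M^\chi\phi=(\mathcal M\chi^{-1})\circ\chi.$$
Now put $\chi=\mathrm{id}+tw$ and differentiate at $t=0$. The identities extend to complex $w$ by linearity. $\square$

Up to quadratic errors, the linearized problem is thus triangular, with $L$ on the diagonal. The next lemma inverts $L$ with a single small denominator.

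**Lemma 2.** *For $\sigma_0,\eta,\hbar_0,c_0$ small enough, the following holds. Let $0\le\sigma\le\sigma_0$, $\|g-A\|_\sigma\le\eta$, and let $\hbar$ be $K$-admissible. For each $h\in\mathcal A_\sigma$ there are a unique $f=Gh$ with modes $0<|q|\le K$ and a unique constant $\langle h\rangle_L$ such that*
$$\Pi Lf=\Pi h-\langle h\rangle_L.$$
*They satisfy*
$$|f(q)|\le C\,\Omega(|q|)e^{-\sigma|q|}\|h\|_\sigma,\qquad|\langle h\rangle_L|\le C\|h\|_0.\tag{5.1}$$
*In particular, $G1=0$ and $\langle1\rangle_L=1$.*

**Proof.** The nonzero modes give a square linear system for $f$. The zero mode gives $\langle h\rangle_L=\langle h-\hbar g:\partial^2f\rangle$. It therefore suffices to prove (5.1) as an a priori bound.

Let $W$ multiply $f(q)$ by $e^{\sigma|q|}$, and put $|f|_\sigma=\|Wf\|_{L^2}$. Then $|f|_\sigma\le\|f\|_\sigma$ and $|uf|_\sigma\le\|u\|_\sigma|f|_\sigma$.

For $\hbar\in\Gamma$, the real part gives $|i\omega\cdot q+\hbar|q|^2|\ge\kappa|\hbar||q|^2$. Together with the triangle inequality, this yields
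$$|i\omega\cdot q+\hbar|q|^2|\ \ge\ \tfrac\kappa3\big(|\omega\cdot q|+|\hbar||q|^2\big).$$
Write $L=\omega\cdot\partial+\hbar\Delta+\hbar(g-1):\partial^2$. From (1.6) we obtain
$$|f(q)|\le C\,\Omega(|q|)e^{-\sigma|q|}\big(|h|_\sigma+|\hbar||\Delta f|_\sigma\big).\tag{5.2}$$
In the case (4.1), the same bound follows by inverting $\omega\cdot\partial$ alone.

Both inequalities (5.1) will follow from
$$|\hbar||\Delta f|_\sigma\le C|h|_\sigma,\tag{5.3}$$
used at $\sigma$ for the first and at $0$ for the second.

In the case (4.1), we have $|f|_\sigma\le\Omega(K)(|h|_\sigma+C|\hbar|K^2|f|_\sigma)$. For $c_0$ small this gives $|f|_\sigma\le2\Omega(K)|h|_\sigma$, and (5.3) follows.

Now let $\hbar$ be admissible and $u=Wf$. Norms without subscript are in $L^2$. As $\Delta u$ has only modes $0<|q|\le K$,
$$(\omega\cdot\partial u,\Delta u)+\hbar\,(WgW^{-1}:\partial^2u,\Delta u)=(Wh,\Delta u).$$
The first term is purely imaginary. This is why no small denominator enters.

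As an operator on $L^2$, $WgW^{-1}$ differs from $A$ by at most
$$\eta'=\eta+\sum_q|A(q)|(e^{\sigma_0|q|}-1),$$
which is small with $\eta$ and $\sigma_0$. Two integrations by parts give
$$(A:\partial^2u,\Delta u)=\sum_k\big\langle A^{ij}\,\partial_i\partial_ku\ \overline{\partial_j\partial_ku}\big\rangle+O\big(\|\partial A\|_{L^\infty}\|\partial u\|\|\Delta u\|\big).$$
The sum is real and at least $a_0\|\Delta u\|^2$, where $a_0>0$ is a lower bound for $A$. Taking real parts, we get
$$\kappa a_0|\hbar|\|\Delta u\|\le|h|_\sigma+C\eta'|\hbar|\|\Delta u\|+C|\hbar|\|\partial A\|_{L^\infty}\|\partial u\|.$$
For $\eta'$ small, the second term on the right is absorbed. This proves (5.3) for constant $A$.

Otherwise, split the modes at $|q|=q_0$ and use (5.2) for the low ones:
$$\|\partial u\|\le q_0^{-1}\|\Delta u\|+Cq_0^{1+d/2}\Omega(q_0)\big(|h|_\sigma+|\hbar|\|\Delta u\|\big).$$
Choosing $q_0$ large and then $\hbar_0$ small proves (5.3). $\square$

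The summability condition on $\Omega$ implies $\log\Omega(K)=o(K)$. Hence (5.1) gives, for $\sigma\ge\sigma_0/2$,
$$\|Gh\|_\sigma\le CK^d\Omega(K)\|h\|_\sigma,\qquad\|\partial Gh\|_0\le C\|h\|_\sigma.\tag{5.4}$$

## 6. Proof of Propositions 1 and 2

**Proof of Proposition 2.** For $r$ small, Lemma 2 applies by (3.2). Given $b\in\mathbf C^d$, define
$$s=G(b\cdot J-F^0),\qquad e=\langle F^0-b\cdot J\rangle_L,\qquad v=F'+M(\partial_I^2H\,Ds-b).$$
We choose $b$ so that $\langle v\rangle_L=0$. This is the linear system
$$\langle Mb\rangle_L-\langle M\partial_I^2H\,DG(b\cdot J)\rangle_L=\langle F'\rangle_L-\langle M\partial_I^2H\,DGF^0\rangle_L.$$
By (3.2), (5.1) and the second bound in (5.4), the left side is $b+O(r|b|)$ and the right side is $O(\epsilon)$. For $r$ small there is a unique solution, and $|b|+|e|\le C\epsilon$.

Put $w=Gv$ and let $Y$ be as in Lemma 1. By (5.4), with $\Omega=\Omega(K)$,
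$$\|s\|_\sigma\le CK^d\Omega\epsilon,\qquad\|v\|_\sigma\le CK^{d+1}\Omega\epsilon,\qquad\|w\|_\sigma\le CK^{2d+1}\Omega^2\epsilon.$$
Each derivative of $s$ or $w$ costs a factor $K$. The third derivatives of $\Theta$ and $\Sigma$ that enter $|||Y|||$ cost $C\delta^{-1}\le CK$. Hence $|||Y|||_{\sigma-\delta}\le\Lambda\epsilon$.

By construction, $\Pi(Ls+F^0-b\cdot J)=e$ and $\Pi(v-Lw)=0$. Lemma 1 and (2.2) then give
$$\begin{aligned}F^0+dF^0Y&=\Pi^\perp(Ls+F^0-b\cdot J)+w\cdot\partial F^0+F'\cdot\partial s,\\ F'+dF'Y&=\Pi^\perp(v-Lw)+w\cdot\partial F'-F'\cdot\partial w.\end{aligned}$$
In the norm $\|\cdot\|_{\sigma-\delta}$, the terms with $\Pi^\perp$ total at most $\Lambda e^{-\delta K}\epsilon$, and the others at most $\Lambda\epsilon^2$. The remainder (3.3) is at most $C\Lambda^2\epsilon^2$. This proves the second bound for $C_1$ large.

We have solved only invertible finite linear systems, so $Y$ depends on the data as stated. $\square$

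**Proof of Proposition 1(i).** Call a sequence $(K_n)$ *suitable* if, with $\delta_n=t_n/K_n$,
$$\Lambda(K_n)\le e^{t_n/10},\qquad\sum_n\delta_n\le\sigma_0/2.\tag{6.1}$$
To construct one, put $\ell_j=\log\Lambda(2^j)$, so that $\sum2^{-j}\ell_j<\infty$. Let $j(n)$ be the largest $j$ with $\ell_j\le t_n/10$, and take $K_n=2^{j(n)}$. The $t_n$ with $j(n)=j$ form part of a geometric sequence and are less than $10\ell_{j+1}$. Their sum is therefore at most $30\ell_{j+1}$, and
$$\sum_n\delta_n\le30\sum_{j\ge j(0)}2^{-j}\ell_{j+1}\le\sigma_0/2$$
for $t_0$ large.

Take any suitable sequence. Start from $Z_0=0$, with $\epsilon_*$ so small that $\|F(0)\|_{\sigma_0}\le e^{-t_0}$. Put $\sigma_{n+1}=\sigma_n-\delta_n$ and $Z_{n+1}=Z_n+Y_n$, with $Y_n$ given by Proposition 2. If $\|F(Z_n)\|_{\sigma_n}\le e^{-t_n}$, then
$$|||Y_n|||_{\sigma_{n+1}}\le e^{-0.9t_n},\qquad\|F(Z_{n+1})\|_{\sigma_{n+1}}\le e^{-1.9t_n}+e^{-1.7t_n}\le e^{-t_{n+1}}.\tag{6.2}$$
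For $t_0$ large, $\sum e^{-0.9t_n}\le r$, so the induction continues indefinitely.

The $Z_n$ converge in $|||\cdot|||_{\sigma_0/2}$, uniformly in the parameters, to a zero $Z_\infty$ of $F$. Set $\Xi=\mathcal TZ_\infty$. It is bounded and vanishes at $V=0$, so Schwarz's lemma gives $\|\Xi\|_{\sigma_0/4}\le C|V|$.

**Proof of (ii).** Let $L_0=\omega\cdot\partial+\hbar A:\partial^2$. The terms of (2.1) linear in $(\Xi,V)$ are
$$L_0S+V(\cdot,0)=E,\qquad L_0\psi+\partial_I^2N(\cdot,0)\,\partial S+\partial_IV(\cdot,0)=\beta.\tag{6.3}$$
The lowest Taylor coefficient in $z$ of the difference of two solutions solves (6.3) with $V=0$. It thus suffices to show that an analytic $f$ with zero average and $L_0f$ constant must vanish.

Lemma 2 with $g=A$ gives $\Pi f=-G(L_0\Pi^\perp f)$. Hence $|f(q)|\le C\Omega(|q|)\|L_0\Pi^\perp f\|_0$ for every $K\ge|q|$. The right side tends to zero as $K\to\infty$.

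Applying (ii) to the curves $zV$ shows that $\Xi$ does not depend on the choice of the suitable sequence.

**Proof of (iii).** Use the nondecreasing sequence $K_n$ constructed above. Every $\hbar$ in the disc (4.1) with $K=K_n$ is $K_k$-admissible for $k\le n$. So $Y_n$ is holomorphic in this disc and obeys (6.2) there. By (6.1), the radius of the disc is at least $c_0e^{-t_n/10}$.

Schwarz's lemma inside the disc, and (6.2) outside it, give for admissible $\hbar$
$$|||Y_n(\hbar)-Y_n(0)|||_{\sigma_0/2}\le Ce^{-0.8t_n}|\hbar|.$$
Sum over $n$ and use that $\mathcal T$ is Lipschitz on the ball of radius $r$.

**Proof of (iv).** We may take $\Omega(K)=CK^\nu$. For given $m$, choose
$$\delta_n=\frac{\sigma_0}{16}\Big(\big(\tfrac23\big)^n+\big(\tfrac23\big)^{|m-n|}\Big),\qquad K_n=t_n/\delta_n.$$
Then $\sum\delta_n\le\sigma_0/2$ and $K_n\le16t_n^2/\sigma_0$. The sequence is therefore suitable for $t_0$ large, independently of $m$.

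For $n\le m$ we also have $K_n\le16t_m/\sigma_0$. Hence $Z_{m+1}$ is defined, holomorphic and bounded for $|\hbar|<c\,t_m^{-\nu-2}$. By (6.2), it is within $Ce^{-t_m}$ of $Z_\infty$ for admissible $\hbar$. Take $\Xi_m=\mathcal TZ_{m+1}$. $\square$

## 7. Proof of Theorems 1–3

**Proof of Theorem 1.** Take
$$N=\tfrac12I\cdot\mu I,\qquad V=I\cdot\mu\zeta+\lambda U(\phi,\zeta+I).$$
Then $\omega\cdot I+N+V$ is $H(\phi,\zeta+I)$ minus the constant $\omega\cdot\zeta+\frac12\zeta\cdot\mu\zeta$, which we add to $E$. It remains to solve $\beta=0$ for $\zeta$.

Since $A$ and $\partial_I^2N$ are constant, averaging (6.3) gives, uniformly in $\hbar$,
$$\beta=\mu\zeta+\lambda\langle\partial_IU(\cdot,\zeta)\rangle+O(|V|^2).$$
In case (a), put $B=\beta$ and $Q=\mu$. In case (b), where $|V|\le C|\lambda|$, put $B=\beta/\lambda$ and $Q=\langle\partial_I^2U(\cdot,0)\rangle$. In both cases $B$ is holomorphic in $(\zeta,\lambda)$ and
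$$B=Q\zeta+O(|\zeta|^2+|\lambda|).\tag{7.1}$$

Fix $\rho$ so small that $|\zeta-Q^{-1}B|\le\rho/8$ for $|\zeta|<2\rho$ and $|\lambda|<\lambda_0=\rho^2$. By Cauchy's estimate, $\zeta\mapsto\zeta-Q^{-1}B$ is a contraction of the ball $|\zeta|\le\rho$. Its fixed point $\zeta(\lambda,\hbar)$ is regular and vanishes at $\lambda=0$. Substituting it gives $X$, and Schwarz's lemma gives the bound.

Any other analytic solution vanishing at $\lambda=0$ solves (2.1) with $\beta=0$. By Proposition 1(ii), its $\zeta$ is a zero of $B$, so it coincides with ours. $\square$

**Proof of Theorem 2.** Let $\phi=\Psi_*(x)$ and $P=\partial\Psi_*(x)$. Substitute
$$S=S_*+\zeta'\cdot\psi_*+S'\circ\Psi_*,\quad\Psi=\Psi'\circ\Psi_*,\quad\zeta=\zeta_*+\zeta',\quad E=E_*+E'.$$
By the chain rule, (1.4) and (1.5) become the same equations for the primed unknowns, with $A'=PAP^T$ and
$$H'(\phi,I)=H_\lambda(x,\zeta_*+\partial S_*+P^TI)-E_*+\hbar A:\partial^2S_*+\hbar(A:\partial^2\Psi_*)\cdot I.$$
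Composition with $\Psi_*$ is bounded from $\mathcal A_\sigma$ to some $\mathcal A_{\sigma'}$, and averages can be subtracted at the end. So it suffices to treat the primed problem.

At $\lambda=\lambda_*$ and $\hbar=0$, we have $H'=\omega\cdot I+N$, with $N=O(|I|^2)$ and $\langle\partial_I^2N(\cdot,0)\rangle=Q$. Define
$$V=H'(\phi,\zeta'+I)-\omega\cdot I-N(\phi,I).$$
It is holomorphic in $(\zeta',\lambda,\hbar)$ and is $O(|\zeta'|+|\lambda-\lambda_*|+|\hbar|)$.

(ii) At $\lambda=\lambda_*$ and $\hbar=0$, the part of $V$ linear in $\zeta'$ is $\omega\cdot\zeta'+I\cdot\partial_I^2N(\phi,0)\zeta'+O(|I|^2)$. Eqs. (6.3) then give $S'=0$ and $\beta=Q\zeta'$ to first order. With Proposition 1(iii),
$$\beta=Q\zeta'+O(|\zeta'|^2+|\lambda-\lambda_*|+|\hbar|).$$
The contraction following (7.1) applies with $B=\beta$, for $|\lambda-\lambda_*|<\rho^2$ and $|\hbar|\le\rho^2$.

(i) Now $\zeta'=0$ and $\lambda=\lambda_*$, so $|V|\le C|\hbar|$. We let the frequency move. Apply Proposition 1, with $2\Omega$ in place of $\Omega$, to $\omega'\cdot I+N+V$ for real $\omega'$ with $|\omega'-\omega|\le1$. Whenever $\hbar$ is admissible for $\omega'$, we get $\|\Xi\|_\sigma\le R|\hbar|$, with $R$ independent of $\omega'$.

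If $|\omega'-\omega|\le R|\hbar|$, then
$$|\omega'\cdot q|+|\hbar||q|^2\ge|\omega\cdot q|+|\hbar||q|(|q|-R)\ge\frac1{2\Omega(|q|)}$$
for small $\hbar$. Indeed, the last term of the middle expression is negative only for the finitely many $q$ with $|q|<R$.

The map $\omega'\mapsto\omega+\beta(\omega')$ is therefore defined and continuous on the ball $|\omega'-\omega|\le R|\hbar|$, and it preserves this ball. At a Brouwer fixed point, $\omega'-\beta=\omega$. The first equation in (2.1) is then (1.4) for $H'$. $\square$

For Theorem 3 we use a standard way of turning approximation on shrinking discs into an asymptotic expansion.

**Lemma 3.** *Let $u$ be a function on $\Gamma\cap\{|\hbar|\le\hbar_0\}$ with values in a Banach space, and let $s>0$. Suppose that $u_m$ is holomorphic and bounded by $C$ for $|\hbar|<r_m=c\,t_m^{-s}\le\hbar_0$. Suppose also that $u$ is bounded, and that $\|u-u_m\|\le Ce^{-t_m}$ on the part of $\Gamma$ in that disc. Then $u$ has an expansion in powers of $\hbar$ whose $n$-th remainder is at most $C^{n+1}(n!)^s|\hbar|^n$.*

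**Proof.** Extend $u_m$ by $u$ outside its disc. Put $v_0=u_0$ and $v_m=u_m-u_{m-1}$. On $\Gamma$ we have $u=\sum v_m$ and $\|v_m\|\le Ce^{-2t_m/3}$.

The function $v_m$ is holomorphic and bounded for $|\hbar|<r_m$, and it is this small on a radius of the disc. By the two constants theorem, $\|v_m\|\le Ce^{-\theta t_m}$ for $|\hbar|\le r_m/2$, with an absolute constant $\theta\in(0,2/3)$. Its $k$-th Taylor coefficient is thus at most $Ce^{-\theta t_m}(2/r_m)^k$.

Its $n$-th Taylor remainder on $\Gamma$ is at most $Ce^{-\theta t_m}(4|\hbar|/r_m)^n$. For $|\hbar|\le r_m/4$ this follows by summing the tail. For $|\hbar|>r_m/4$, bound $v_m$ and its Taylor polynomial separately. Finally, $\sum_me^{-\theta t_m}t_m^{sn}\le C^{n+1}(n!)^s$. $\square$

**Proof of Theorem 3.** Regard $y(\hbar)=\Xi(V,\hbar)$ as a bounded holomorphic function of $(\zeta,\lambda)$ on the polydisc used above, with the supremum norm. In case (b), use the subspace of functions vanishing at $\lambda=0$, on which division by $\lambda$ is bounded.

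The contraction following (7.1) still works if $B$ is changed by a small fixed amount. Hence $X(\cdot,\hbar)=\mathcal R(y(\hbar))$ for small $\hbar$, where $\mathcal R$ is bounded, holomorphic and Lipschitz on a ball around $y(0)$. Proposition 1(iii) now gives the first claim for small $\hbar$.

Let $y_m(\hbar)$ be defined in the same way from $\Xi_m$. It is bounded on its disc, and $y_m(0)$ is within $Ce^{-t_m}$ of $y(0)$. By Schwarz's lemma, $y_m(\hbar)$ lies in the domain of $\mathcal R$ for $m\geq m_0$ and $|\hbar|<c't_m^{-\nu-2}$. Lemma 3, applied to $u_m=\mathcal R(y_m)$ for $m\ge m_0$, gives (1.7) for small $\hbar$. For $\hbar$ away from zero, both claims follow from the bounds on $X$ and on the $X_k$.

For optimality, take $\mu=A=1$ and $U=\sum_{q\ne0}e^{-|q|}e^{-iq\cdot\phi}$. By (6.3), the coefficient of $\lambda$ in $S$ has Fourier components
$$S_1(q)=\frac{e^{-|q|}}{i\omega\cdot q+\hbar|q|^2}.\tag{7.2}$$
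The coefficient of $\hbar^n$ in (7.2) has modulus $e^{-|q|}|q|^{2n}|\omega\cdot q|^{-n-1}$. If $|\omega\cdot q|\le a'|q|^{-\nu}$ and $n=\lfloor|q|\rfloor$, this is at least $c^nn^{(\nu+2)n}$.

On the other hand, (1.7) with an exponent $s$ and Cauchy's estimate in $\lambda$ would bound it by $C^{n+1}(n!)^s$. Hence $s\ge\nu+2$. $\square$

The poles $\hbar=-i\,\omega\cdot q/|q|^2$ of (7.2) justify Remark 2.

**Remark (forced systems).** Let $U$ and the quadratic term involve only $I_1,\dots,I_k$. Let $A$ be constant, positive definite on the first $k$ coordinates and zero on the others. This includes the periodically forced Burgers equation of [JKM, Be] at small forcing. Theorem 1 and the corresponding bounds of Theorem 3 remain true, with $\psi,\zeta$ in $\mathbf C^k\times\{0\}$. Conditions (a), (b) then refer to the $k\times k$ blocks, and $|q|^2$ in (1.6) becomes $q_1^2+\dots+q_k^2$.

Indeed, suppose that $\Theta^j=\beta^j=0$ for $j>k$. Then the corresponding rows of $M$ are those of the identity. So $F'^j=0$, and $g$ has only a $k\times k$ block. In Proposition 2 we get $v^j=-b^j$, hence $b^j=w^j=0$, and this structure is preserved. In Lemma 2, replace $\Delta$ by the Laplacian in the first $k$ angles, and $g-1$ by $g$ minus the projection on them. The rest is unchanged.

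## 8. Field theory interpretation

Let $U=U(\phi)$ and $\mu>0$. The action of [BGK] is
$$\mathcal S(\Theta,J)=\big\langle\tfrac12J\cdot\mu J-J\cdot(\omega\cdot\partial)\Theta+\lambda U(\phi+\Theta)\big\rangle.$$
It has no derivatives across the lines $\phi+\omega t$, so the formal Euclidean weight factorizes over these lines. Eliminating $J$ on one line leaves
$$\exp\Big(-\frac1\hbar\int\big[\tfrac12\dot\vartheta\cdot\mu^{-1}\dot\vartheta-\lambda U(\phi+\omega t+\vartheta)\big]dt\Big).$$
This formal step motivates the definition
$$\mathcal Z_T=\mathbf E\exp\Big(\frac\lambda\hbar\int_0^TU(\phi+\omega t+\vartheta_t)\,dt\Big),$$
where $\vartheta$ is the Brownian bridge from $0$ to $0$ on $[0,T]$, with covariance $\hbar\mu$ per unit time.

In the cumulant expansion of $\hbar T^{-1}\log\mathcal Z_T$, the term of order $\lambda^n$ carries a factor $\hbar^{1-n}$. Nevertheless, the radius of analyticity of the limit does not shrink with $\hbar$.

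**Proposition 3.** *Let $\omega$ be a Bruno vector, and let $X$ be the solution of Theorem 1 with $A=\mu/2$. For real $|\lambda|<\lambda_0$ and $0<\hbar\le1$,*
$$\lim_{T\to\infty}\frac\hbar T\log\mathcal Z_T=E-\omega\cdot\zeta.$$
*The free energy thus extends holomorphically to $|\lambda|<\lambda_0$, with a bound independent of $\hbar$. As $\hbar\to0$, it tends to the value of $\mathcal S$ on the KAM torus, with the estimates of Theorem 3.*

**Proof.** Constants here may depend on $\hbar$. Put
$$\mathcal G=\omega\cdot\partial+\hbar A:\partial^2+\lambda U/\hbar,\qquad u=e^{(\zeta\cdot x+S)/\hbar}\quad\text{on }\mathbf R^d.$$
Eq. (1.4) says that $\mathcal Gu=(E/\hbar)u$. The operator $u^{-1}(\mathcal G-E/\hbar)u$ is then the generator appearing in (1.5).

Let $\mathcal K_t$ be the Feynman–Kac kernel of $e^{t\mathcal G}$. It lies within factors $e^{\pm Ct}$ of the Gaussian kernel obtained for $\lambda=0$. The diffusion $x_t$ has transition density
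$$p_t(x,y)=e^{-Et/\hbar}\,\mathcal K_t(x,y)\,u(y)/u(x).$$
Take $y=\phi+\omega T$. Then $\mathcal Z_T=cT^{d/2}\mathcal K_T(\phi,y)$, and since $S$ is bounded,
$$\log\mathcal Z_T=(E-\omega\cdot\zeta)T/\hbar+\log p_T(\phi,y)+O(\log T).$$
For $T\ge1$ we have $p_T\le\sup p_1<\infty$.

For a lower bound, put $\tau=\sqrt T$ and start the diffusion at $\phi$. The martingale $\Psi(x_t)-\omega t$ has bracket $O(t)$. So, with probability at least $\frac12$, the point $x_{T-\tau}$ lies within $C\tau$ of $\phi+\omega(T-\tau)$. From any such point $z$, the Gaussian comparison gives $p_\tau(z,y)\ge e^{-C\tau}$. Hence $\log p_T(\phi,y)=O(\sqrt T)$, which proves the limit.

At $\hbar=0$, we have $H(\Phi,J)=E$ and $J=\zeta+D\Sigma$. Thus $J\cdot(\omega\cdot\partial)\Phi=\omega\cdot\zeta+\omega\cdot\partial(\zeta\cdot\Theta+\Sigma)$, and
$$\mathcal S=\langle H(\Phi,J)-J\cdot(\omega\cdot\partial)\Phi\rangle=E-\omega\cdot\zeta.\qquad\square$$

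## References

[AIPS] N. Anantharaman, R. Iturriaga, P. Padilla, H. Sánchez-Morgado, Physical solutions of the Hamilton–Jacobi equation, *Discrete Contin. Dyn. Syst. B* 5 (2005).

[Be] U. Bessi, Aubry–Mather theory and Hamilton–Jacobi equations, *Commun. Math. Phys.* 235 (2003).

[BGK] J. Bricmont, K. Gawędzki, A. Kupiainen, KAM theorem and quantum field theory, *Commun. Math. Phys.* 201 (1999); chao-dyn/9807029.

[BL] A. P. Bustamante, R. de la Llave, Gevrey estimates for asymptotic expansions of tori in weakly dissipative systems, arXiv:2010.06006.

[CCL] R. Calleja, A. Celletti, R. de la Llave, A KAM theory for conformally symplectic systems: efficient algorithms and their validation, *J. Differential Equations* 255 (2013).

[E] L. H. Eliasson, Absolutely convergent series expansions for quasi periodic motions, *Math. Phys. Electron. J.* 2 (1996).

[F] J. Féjoz, Démonstration du « théorème d'Arnold » sur la stabilité du système planétaire (d'après Herman), *Ergodic Theory Dynam. Systems* 24 (2004).

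[FM] L. Franzoi, R. Montalto, A KAM approach to the inviscid limit for the 2D Navier–Stokes equations, arXiv:2207.11008.

[Ga] G. Gallavotti, Twistless KAM tori, *Commun. Math. Phys.* 164 (1994).

[Ge] G. Gentile, Degenerate lower-dimensional tori under the Bryuno condition, *Ergodic Theory Dynam. Systems* 27 (2007).

[GGM] G. Gallavotti, G. Gentile, V. Mastropietro, Field theory and KAM tori, chao-dyn/9503006.

[JKM] H. R. Jauslin, H. O. Kreiss, J. Moser, On the forced Burgers equation with periodic boundary conditions, *Proc. Sympos. Pure Math.* 65 (1999).

[Mo] J. Moser, Convergent series expansions for quasi-periodic motions, *Math. Ann.* 169 (1967).

[MS] H. Mitake, K. Soga, Weak KAM theory for discount Hamilton–Jacobi equations and its application, arXiv:1611.07685.

[R] H. Rüssmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, *Regul. Chaotic Dyn.* 6 (2001).

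[SZ] D. Salamon, E. Zehnder, KAM theory in configuration space, *Comment. Math. Helv.* 64 (1989).

[TZ] S. Tu, J. Zhang, On the regularity of stochastic effective Hamiltonian, arXiv:2312.15649.
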